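\documentclass[12pt]{amsart}
\usepackage[hmargin=2.75cm,bmargin=2.55cm,tmargin=3.05cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\RQ}{\mathcal R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cut}{cut}

\title[Spectral minimal partitions at the threshold]{Spectral minimal partitions of infinite metric graphs at the bottom of the essential spectrum}
\author{Claude}
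\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study partitions of a locally finite metric graph into $k$ connected clusters which minimize the largest ground state energy of a semibounded Schr\"odinger operator. Hofmann, Kennedy and Serio showed, under stronger assumptions, that the optimal energy is at most the infimum $\Sigma$ of the essential spectrum, and that it is attained if it is less than $\Sigma$.

We treat the remaining case, in which it equals $\Sigma$. A minimal $k$-partition exists as soon as the optimal energy for $k-1$ clusters is below $\Sigma$. More generally, the range of $k$ for which minimizers exist is governed by the ends of the graph and the eigenvalues up to $\Sigma$, and on trees we determine it exactly.

For graphs with bounded degrees and edge lengths bounded below, we give a combinatorial condition which is necessary and sufficient for minimizers to exist for every $k$ and every potential. It holds for $\Z^d$, $d\geq 2$, and an infinite Cayley graph satisfies it if and only if it has one end.
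\end{abstract}

\maketitle

\section{Introduction}

We aim to decide when an infinite metric graph has a spectral minimal partition, in the regime where the optimal energy has reached the essential spectrum and minimizing sequences may escape to infinity.

Spectral minimal partitions of bounded domains go back to \cite{CTV}. On compact metric graphs they were studied in \cite{BBRS,KKLM}. Unbounded graphs were first considered by Hofmann, Kennedy and Serio \cite{HKS}, for nonnegative potentials and graphs in which every ball meets finitely many edges. They proved that the optimal energy never exceeds the bottom of the essential spectrum, and is attained if it lies strictly below this threshold. Their examples show that at the threshold a minimizer may or may not exist.

Hofmann, Kennedy and Tavares \cite{HKT} proved the corresponding results on unbounded domains, also for $p$-norms of the energies. For the maximum of the energies they obtain a minimizer at the threshold too, but its cells are allowed to be disconnected. Existence theorems for infinite combinatorial graphs, under compactness assumptions, are given in \cite{HKMP}. Here we keep the connected clusters of \cite{HKS}. We know of no earlier general result on this problem at the threshold.

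We begin with the notation needed for the statements. Let $\G$ be a metric graph. After inserting dummy vertices, we suppose that all edges are compact and that there are no loops. A \emph{test function} is a real, continuous, edgewise $H^1$ function with compact support. It is a test function \emph{on} a set $X\subset\G$ if it vanishes outside $X$.

\begin{assumption}\label{ass}
The graph $\G$ is connected and every vertex has finite degree. The potential $V\in L^1_{\rm loc}(\G)$ is real, and the form
\[
a(f)=\int_\G |f'|^2+Vf^2\,dx
\]
satisfies $a(f)\geq -c\|f\|_2^2$ for some $c$ and all test functions $f$.
\end{assumption}

Thus $\G$ need not be complete, and $V$ need not be bounded below. Let $A$ be the operator associated with the closure of $a$, and let $\Sigma=\inf\sigma_{\rm ess}(A)\in(-\infty,\infty]$. Write $\RQ(f)=a(f)/\|f\|_2^2$ and
\[
\lambda(X)=\inf\{\RQ(f): f\neq0\text{ is a test function on }X\}.
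\]
A \emph{cluster} is a closed connected subset of $\G$ with more than one point. A \emph{$k$-partition} consists of $k$ clusters $\G_1,\dots,\G_k$ with pairwise disjoint interiors, and its \emph{energy} is $\max_i\lambda(\G_i)$. We denote the infimum of these energies by $\LL_k$, and call a $k$-partition \emph{minimal} if it attains $\LL_k$. Under the assumptions of \cite{HKS}, test functions are dense in the form domains used there, so these notions agree with theirs.

Fix finite connected subgraphs $K_n$ which exhaust $\G$, each contained in the interior of the next. An \emph{end} $\omega$ is a decreasing sequence of components $C_n(\omega)$ of $\G\setminus K_n$. If $\Sigma<\infty$, we call $\omega$ \emph{active} if $\lambda(C_n(\omega))\leq\Sigma$ for all $n$. Let $\alpha$ be the number of active ends, possibly infinite. Our first result contains Theorems~1.2 and~1.3 of \cite{HKS} and extends the range of existence.

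\begin{theorem}\label{thm:exist}
For every $k\geq1$ we have $\LL_k\leq\Sigma$.
\begin{enumerate}
\item If $\LL_k<\Sigma$, then there is a minimal $k$-partition in which each $\lambda(\G_i)$ is an isolated eigenvalue, with an eigenfunction that is positive in the interior of $\G_i$.
\item If $\Sigma<\infty$, then $\alpha\geq1$, and a minimal $k$-partition exists whenever $k\leq\alpha$ or $\LL_{k-\alpha}<\Sigma$.
\end{enumerate}
In particular, the condition $\LL_{k-1}<\Sigma$ is always sufficient.
\end{theorem}

Suppose that $\Sigma<\infty$. By Theorem~\ref{thm:exist}, a minimal $k$-partition exists if and only if $k\leq N$, where
\[
N=\sup\{k:\text{some $k$-partition has energy at most }\Sigma\}.
\]
To estimate $N$, call a cluster $\HH$ a \emph{$t$-arm at $\omega$} if $\lambda(\HH\cap C_n(\omega))\leq t$ for all $n$. Let $d(\omega)$ be the supremum of all $k\geq0$ such that, for every $t>\Sigma$, there is a $k$-partition consisting of $t$-arms at $\omega$. This number is unaffected by changes of $V$ on a compact set. It is positive exactly when $\omega$ is active. By Lemma~\ref{lem:konig} below, it is at most the maximal number of edge-disjoint rays tending to $\omega$.

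Let $k_*$ be the number of $k\ge 1$ with $\LL_k<\Sigma$. Let $n_<$ be the number of eigenvalues of $A$ below $\Sigma$, with multiplicity, and let $n_==\dim\ker(A-\Sigma)$.

\begin{theorem}\label{thm:count}
If $\Sigma<\infty$, then
\begin{equation}\label{eq:count}
k_*+\sum_\omega d(\omega)\;\leq\; N\;\leq\; n_<+n_=+\sum_\omega d(\omega).
\end{equation}
Minimal $k$-partitions exist for all $k$ if and only if $n_<=\infty$ or $\sum_\omega d(\omega)=\infty$.
\end{theorem}

On trees there is an exact formula. Let $n_0$ be the dimension of the space of those $u\in\ker(A-\Sigma)$ which, for every active end $\omega$, vanish on some $C_n(\omega)$.

\begin{theorem}\label{thm:tree}
Let $\G$ be a tree with $\Sigma<\infty$. Then $k_*=n_<$, and a minimal $k$-partition exists if and only if
\[
k\leq n_<+n_0+\alpha .
\]
\end{theorem}

Hence the condition in Theorem~\ref{thm:exist}(2) is also necessary on every tree with $n_0=0$. Our principal result identifies the graphs on which no spectral condition is needed at all.

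\begin{theorem}\label{thm:all}
Suppose that the degrees of $\G$ are bounded and that its edge lengths are bounded away from zero. Then the following are equivalent.
\begin{enumerate}[\rm (a)]
\item A minimal $k$-partition exists for every $k$ and every $V$ as in Assumption~\ref{ass}.
\item A minimal $k$-partition exists for every $k$ and every $0\leq V\in L^\infty_{\rm loc}(\G)$.
\item For every $k$ and every infinite set $U$ of edges, there are $k$ edge-disjoint connected subgraphs, each containing infinitely many edges of $U$.
\end{enumerate}
\end{theorem}

A combinatorial graph is \emph{quasi-transitive} if its automorphism group has finitely many orbits of vertices. In the next statement no symmetry is required of the lengths or of $V$.

\begin{corollary}\label{cor:transitive}
Suppose that the combinatorial graph underlying $\G$ is infinite and quasi-transitive, and that the edge lengths are bounded away from zero. Then minimal $k$-partitions exist for every $k$ and every $V$ if and only if $\G$ has exactly one end. In particular, they always exist on the lattices $\Z^d$, $d\geq2$, and on the hexagonal lattice.
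\end{corollary}

\begin{remark}
For a given potential on a graph with cycles, \eqref{eq:count} leaves a finite gap whenever $N<\infty$ and $k_*<n_<+n_=$, and we have no closed formula for $d(\omega)$. The bound on the degrees cannot be dropped from Theorem~\ref{thm:all}; see Example~\ref{ex:necklace}.
\end{remark}

The argument below the threshold follows the variational approach of \cite{HKT}. At the threshold, a cluster has to collect infinitely many distant regions, or wells, whose energies tend to $\Sigma$. The difficulty is that the other clusters must get past these wells without cutting them too much.

The proof of Theorem~\ref{thm:all} rests on a dichotomy. If there are wells of almost optimal energy which can be cut off from an end by boundedly many edges, then each of them obstructs only boundedly many clusters, and (c) distributes them. Otherwise we let one cluster grow as far as it can without blocking the others. Its complement is then a chain of minimum cuts, and has polynomial growth once the pieces between the cuts are contracted. A good well in this complement could therefore be localized to one of the excluded kind.

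Section~\ref{sec:prelim} contains the background on forms and ends. In Section~\ref{sec:construct} we construct partitions below the threshold and near an end. The main results are deduced in Section~\ref{sec:proofs}, and examples follow in Section~\ref{sec:examples}. Three combinatorial lemmas are proved in the appendix.

\section{Schr\"odinger operators and ends of infinite graphs}\label{sec:prelim}

\subsection{Subgraphs, rays and wells}
A \emph{subgraph} is a union of closed edges, whereas a cluster may also contain parts of edges. Clusters are path connected. Two clusters have disjoint interiors if and only if they do not \emph{overlap}, that is, they have no interval in common. Edge-disjoint subgraphs do not overlap, and neither do the closures of disjoint open sets.

A \emph{ray} is a one-sided infinite walk which repeats no edge. By local finiteness, for each ray there is exactly one end $\omega$ such that every $C_n(\omega)$ contains a tail of the ray. We then speak of a ray \emph{to} $\omega$.

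A \emph{well} is a nonempty, connected, open and precompact set $W\subset\G$. We write $\widehat W$ for the finite connected subgraph formed by the edges which meet $W$. If $f\neq0$ is a test function, then so are its restrictions to the components of $\{f\neq0\}$, and both $a(f)$ and $\|f\|_2^2$ are the sums of the contributions of these restrictions. Hence
\begin{equation}\label{eq:well}
\text{some component $W$ of $\{f\ne0\}$ is a well with }\lambda(W)\leq\RQ(f).
\end{equation}
In particular, $\lambda(X)$ is the infimum of $\lambda$ over the components of $X$.

\subsection{Forms and spectral properties}
Put $\|f\|_D^2=a(f)+(c+1)\|f\|_2^2$. Given $n$, choose Lipschitz functions with $\chi_1^2+\chi_2^2=1$, $\chi_1=1$ on $K_n$, and $\chi_2=1$ outside $K_{n+1}$. For test functions $f$ we have the IMS formula
\begin{equation}\label{eq:ims}
a(\chi_1f)+a(\chi_2f)=a(f)+\int_{K_{n+1}}(|\chi_1'|^2+|\chi_2'|^2)f^2\,dx .
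\end{equation}
It gives $\|\chi_1f\|_D\leq c_n\|f\|_D$. On a compact graph an integrable potential is infinitesimally form bounded, and so $\|f\|_{H^1(K_n)}\leq c_n'\|f\|_D$.

It follows that $a$ is closable. Indeed, a $\|\cdot\|_D$-Cauchy sequence which tends to $0$ in $L^2$ tends to $0$ in $H^1_{\rm loc}$, so its limit in the completion is orthogonal to all test functions. We denote the domain of the closure by $D$, and the closure itself again by $a$. The space $D$ embeds in $H^1_{\rm loc}$, and weak convergence in $D$ implies locally uniform convergence. We abbreviate $a-t\|\cdot\|_2^2$ by $a-t$.

Let $D(X)$ be the closure in $D$ of the test functions on $X$. Let $A_X$ be the associated operator in $L^2$ of the interior of $X$. We write $\lambda_k(X)$ for its min-max values and $\Sigma(X)$ for the infimum of its essential spectrum. If $X$ and $Y$ have disjoint interiors, then $D(X)$ and $D(Y)$ are orthogonal both in $L^2$ and for $a$.

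If $X$ is nonempty, open and precompact, then $\lambda(X)$ is attained by a test function $\phi$. Testing its equation with $\chi^2\phi$ gives
\begin{equation}\label{eq:cut}
a(\chi\phi)=\lambda(X)\|\chi\phi\|_2^2+\int_\G|\chi'|^2\phi^2\,dx
\qquad\text{for all Lipschitz }\chi .
\end{equation}

\begin{lemma}\label{lem:lattice}
\begin{enumerate}
\item If $u\in D$, then $u^\pm\in D(\{u^\pm>0\})$. In particular, $u\in D(\{u\neq0\})$.
\item Let $O$ be open and suppose that $a-t\geq0$ on $D(O)$. If $u\in D(O)$ and $(a-t)(u)=0$, then on each component of $O$ the function $u$ vanishes either everywhere or nowhere.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Test functions satisfy $\|f\wedge g\|_D^2+\|f\vee g\|_D^2=\|f\|_D^2+\|g\|_D^2$. Thus, if test functions $f_j$ converge to $u$ in $D$, the functions $f_j^+\wedge f_m^+$ are bounded in $D$. Letting $m\to\infty$, we see that the same holds for $f_j^+\wedge u^+$. These are test functions on $\{u>0\}$. They converge to $u^+$ in $L^2$, hence weakly in $D$. The same argument applies to $-u$.

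(2) By (1), $(a-t)(u^\pm)=0$. Hence $u^\pm$ solve $-v''+Vv=tv$ on $O$, with Kirchhoff conditions. At a zero of a nonnegative solution the outgoing derivatives are nonnegative and sum to zero, so they all vanish. By uniqueness for the initial value problem, the zero set of such a solution is open as well as closed in $O$.
\end{proof}

We next check that Persson's formula \cite{Pe} holds under Assumption~\ref{ass}. For other versions on graphs see \cite{HKS,KN}.

\begin{lemma}\label{lem:persson}
Every cluster $\HH$ satisfies $\Sigma(\HH)=\sup_n\lambda(\HH\setminus K_n)$.
\end{lemma}

\begin{proof}
If $t$ exceeds the supremum, there are infinitely many disjointly supported test functions on $\HH$ with $\RQ<t$. Hence $\Sigma(\HH)\leq t$.

Conversely, let $\Sigma(\HH)<\infty$. There are normalized test functions $f_m$ on $\HH$ with $f_m\rightharpoonup0$ in $D$ and $a(f_m)\to\Sigma(\HH)$. They tend to zero locally uniformly. Thus $\|\chi_2f_m\|_2\to1$ and $a(\chi_1f_m)\geq -o(1)$, and \eqref{eq:ims} gives $a(\chi_2f_m)\leq a(f_m)+o(1)$. Therefore $\lambda(\HH\setminus K_n)\leq\Sigma(\HH)$.
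\end{proof}

\subsection{Clusters near an end}

\begin{lemma}\label{lem:konig}
Let $\HH$ be a cluster and let $t$ be real.
\begin{enumerate}
\item If $\HH$ meets every $C_n(\omega)$, then it contains a ray to $\omega$ starting at any given vertex of $\HH$.
\item If $\HH$ is a $t$-arm at $\omega$, then there is a decreasing sequence of components $\HH^n$ of $\HH\cap C_n(\omega)$ with $\lambda(\HH^n)\leq t$, and a ray in $\HH$ with a tail in each $\HH^n$.
\item If $\Sigma(\HH)\leq t$, then $\HH$ is a $t$-arm at some end.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\HH\setminus K_n$ has finitely many components. Mark those which lie in $C_n(\omega)$ in case (1), those with $\lambda\leq t$ in case (3), and those with both properties in case (2). By \eqref{eq:well} and Lemma~\ref{lem:persson}, there is a marked component for every $n$. Each marked component lies in a marked component of the previous set. K\H{o}nig's lemma gives a decreasing sequence $\HH^n$ of marked components, and this determines an end.

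Choose a vertex in each $\HH^n$ and join it to the next one by a path in $\HH^n$. Precede the resulting walk by a path in $\HH$ from the given vertex. Erasing loops yields the ray.
\end{proof}

\section{Construction of partitions below and at the threshold}\label{sec:construct}

For a cluster $\HH$, let $\LL_k(\HH)$ be the infimal energy of the $k$-partitions contained in $\HH$.

\begin{lemma}\label{lem:below}
If $\LL_k(\HH)<\Sigma(\HH)$, then $\LL_k(\HH)$ is attained by clusters with connected interiors.
\end{lemma}

\begin{proof}
Put $t=\LL_k(\HH)$ and fix $t<t'<\Sigma(\HH)$. There are normalized test functions $f_{i,m}$ on $\HH$, $1\le i\le k$, with $f_{i,m}f_{j,m}=0$ for $i\neq j$ and $\limsup_m a(f_{i,m})\leq t$. Along a subsequence, $f_{i,m}\rightharpoonup u_i$ in $D(\HH)$. Locally uniform convergence gives $u_iu_j=0$ for $i\ne j$.

Let $v_m=f_{i,m}-u_i$. Then $\|v_m\|_2^2\to1-\|u_i\|_2^2$ and $a(f_{i,m})=a(u_i)+a(v_m)+o(1)$. The spectral projection of $A_\HH$ below $t'$ has finite rank, so $\liminf_m(a-t')(v_m)\geq0$. Hence
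\[
t\geq a(u_i)+t'(1-\|u_i\|_2^2).
\]
This shows that $u_i\neq0$ and $\RQ(u_i)\leq t$.

By Lemma~\ref{lem:lattice}, the disjoint open sets $O_i=\{u_i\neq0\}\subset\HH$ satisfy $\lambda(O_i)\leq t$. Since $t'<\Sigma(\HH)$, only finitely many components of $O_i$ have $\lambda<t'$. One of them therefore has $\lambda\leq t$, and we take its closure as the $i$th cluster.
\end{proof}

The next lemma is a form of Sturm oscillation theory. For generic compact trees compare \cite{BBRS}, and for finite combinatorial trees see \cite{Mi}.

\begin{lemma}\label{lem:sturm}
If $\G$ is a noncompact tree, then $\LL_k(\HH)=\lambda_k(\HH)$ for every cluster $\HH$.
\end{lemma}

\begin{proof}
The min-max principle gives $\lambda_k(\HH)\leq\LL_k(\HH)$. For the converse, it suffices by \eqref{eq:well} to prove the following by induction on $k$. If $O$ is open and precompact, and $a-t$ is negative definite on a $k$-dimensional space $E$ of test functions on $O$, then $O$ contains $k$ disjoint open sets with $\lambda\leq t$. There is nothing to prove for $k=0$.

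Fix a root $o\notin O$. Let $O_x$ be the open set of all $y\in O\setminus\{x\}$ whose path to $o$ contains $x$. The set $X=\{x:\lambda(O_x)\leq t\}$ is precompact and contains $o$. It is also closed. Indeed, if $x_m\in X$ and $x_m\to x$, then normalized minimizers $\phi_m$ on $O_{x_m}$ converge along a subsequence, uniformly and weakly in $H^1$, to some $\phi$ with $\RQ(\phi)\leq t$. We have $\phi(x)=\lim\phi_m(x_m)=0$. If $\phi(y)\neq0$, then $y\in O_{x_m}$ for large $m$, and hence $y\in O_x$.

Take $x\in X$ as far from $o$ as possible. We claim that $\lambda(O_x)=t$. Otherwise some test function $f$ on $O_x$ has $\RQ(f)<t$. Replacing $f$ by $(|f|-\delta)^+$ for small $\delta$, and using \eqref{eq:well}, we may assume that its support is a compact connected subset of $O_x$. This support lies in $O_y$ for a point $y$ slightly beyond $x$, contrary to the choice of $x$.

Put $O'=O\setminus(O_x\cup\{x\})$. Any nonzero $f\in E$ with $f(x)=0$ is the sum of a test function on $O_x$ and a test function $g$ on $O'$, and $(a-t)(g)\leq(a-t)(f)<0$. So $a-t$ is negative definite on a $(k-1)$-dimensional space of test functions on $O'$. We add $O_x$ to the $k-1$ sets given by the induction hypothesis.
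\end{proof}

For the rest of this section let $\Sigma<\infty$. At a fixed end, approximate solutions can be spliced together into an exact one.

\begin{lemma}\label{lem:glue}
If $k\leq d(\omega)$, then there is a $k$-partition consisting of $\Sigma$-arms at $\omega$.
\end{lemma}

\begin{proof}
We build nonoverlapping compact connected sets $X_1,\dots,X_k$ in stages. Along with them we keep edge-disjoint rays $R_1,\dots,R_k$ to $\omega$, such that $R_i$ starts in $X_i$ and overlaps no $X_j$. Initially we take any $k$ edge-disjoint rays to $\omega$, which exist by Lemma~\ref{lem:konig}, and let $X_i$ be the starting point of $R_i$.

At stage $m$, choose nonoverlapping $(\Sigma+1/m)$-arms $\HH_1,\dots,\HH_k$ at $\omega$. Lemma~\ref{lem:konig}(2) provides components $\HH_i^n$ and rays $S_i\subset\HH_i$. Apply Lemma~\ref{lem:link}, forbidding the edges which overlap some $X_j$, and renumber the arms. We may then assume that $R_i$ shares a tail with $S_i$.

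Choose $n\geq m$ such that $K_n$ contains all the $X_j$ and, for each $j$, all edges of $R_j$ which are not in $S_j$. There is a compact connected set $Y_i\subset\overline{\HH_i^n}$ which meets $R_i$ and satisfies
\[
\lambda(Y_i\cap C_n(\omega))<\Sigma+2/m .
\]
For $j\neq i$ the sets $X_j$, $Y_j$ and $R_j$ lie in $K_n\cup\HH_j$, so none of them overlaps $Y_i$. Add to $X_i$ the set $Y_i$ and an initial segment of $R_i$. We take the segment so long that it meets $Y_i$ and that the remaining tail misses all the $Y_j$. This tail is the new $R_i$.

The union of the sets $X_i$ over all stages is connected. It is closed, because it consists of whole edges and of compact sets which leave every $K_n$. These $k$ unions are the required arms.
\end{proof}

The following lemma is the main step towards Theorem~\ref{thm:all}.

\begin{lemma}\label{lem:main}
Suppose that all degrees are at most $\gamma$, that all edge lengths are at least $\ell>0$, and that condition {\rm(c)} of Theorem~\ref{thm:all} holds. Then $d(\omega)=\infty$ for every active end $\omega$.
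\end{lemma}

\begin{proof}
Fix $k\geq1$ and $\eps>0$. We shall find $k$ edge-disjoint subgraphs which are $(\Sigma+3\eps)$-arms at $\omega$. Call a well $W$ \emph{good} if $\lambda(W)\leq\Sigma+3\eps$. Call it \emph{$s$-narrow} if there is a set of at most $s$ edges such that every ray from $\widehat W$ to $\omega$ uses one of them.

\medskip
\emph{Case 1: for some $s$, every $C_n(\omega)$ contains a good $s$-narrow well.}
Choose such wells $W_n\subset C_n(\omega)$ with the $\widehat W_n$ pairwise disjoint, and an edge $e_n$ of each $\widehat W_n$. Let $M=(2s+1)k$. By (c), there are edge-disjoint connected subgraphs $\HH_1,\dots,\HH_M$, each containing infinitely many $e_n$. By Lemma~\ref{lem:konig}(1) and narrowness, each $\widehat W_n$ meets at most $s$ of them.

Thus for every $i$ there is a set $E_i$, with $|E_i|\leq s$, such that infinitely many $n$ satisfy
\[
e_n\subset\HH_i\qquad\text{and}\qquad\{j\neq i:\HH_j\cap\widehat W_n\neq\emptyset\}=E_i .
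\]
Lemma~\ref{lem:select} gives a set $I$ of $k$ indices with $I\cap E_i=\emptyset$ for all $i\in I$. For $i\in I$, add to $\HH_i$ the subgraphs $\widehat W_n$ for all these $n$. This gives the $k$ arms.

\medskip
\emph{Case 2: for every $s$, some $C_n(\omega)$ contains no good $s$-narrow well.}
Choose $0<\eta\leq1/2$ with $2\eta/\ell^2\leq\eps$, and put
\[
b=\lceil2\gamma k/\eta\rceil,\qquad M=(2b+1)k,\qquad p=M-1.
\]
Choose an integer $\rho\ge1$ with $(1+\eta)^\rho>(2\rho+1)^p$, and put $s=(2p+\gamma)(2\rho+3)^p$.

Apply (c) to the edges of a ray to $\omega$. With Lemma~\ref{lem:konig}(1), this gives $M$ edge-disjoint rays to $\omega$. We use them to build subgraphs $\HH_1,\dots,\HH_M$ in stages. Before each stage we have a finite set $F$ of used edges, initially empty, and edge-disjoint rays $R_1,\dots,R_M$ to $\omega$ which avoid $F$. The starting vertex $x_j$ of $R_j$ belongs to the part of $\HH_j$ built so far. Stage $m$ \emph{serves} the index $i\equiv m\pmod M$, and is described in Steps 1--3.

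\smallskip
\emph{Step 1: a well and a finite graph around it.}
Choose $n\geq m$ such that $C_n(\omega)$ meets no edge of $F$ and contains no good $(s+|F|)$-narrow well. Since $\omega$ is active, there is a well $W\subset C_n(\omega)$ with $\lambda(W)\leq\Sigma+\eps$. Fix a tail $R$ of $R_i$ which is disjoint from $\widehat W$.

Let $W''\subset W$ be any good well. After deleting $F$ and any $s$ further edges, there is still a ray from $\widehat{W''}$ to $\omega$, and hence a path from $\widehat{W''}$ to $R$. By Menger's theorem, there are $s+1$ edge-disjoint paths from $\widehat{W''}$ to $R$ which avoid $F$. There are only finitely many possible subgraphs $\widehat{W''}$. We fix such a family of \emph{escape paths} for each of them.

Let $Z$ be the finite subgraph formed by $\widehat W$, all escape paths, and an initial segment of each $R_j$, ending at a vertex $y_j$. We take the segments so long that the segment of $R_i$ contains the final vertices of all escape paths, that the remaining tails have no edge in $Z$, and that no $y_j$ is one of $x_1,\dots,x_M$.

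Let $H$ be a connected subgraph of $Z$ containing the segment of $R_i$, and maximal subject to the following condition. The set $L$ of edges of $Z$ not in $H$ carries edge-disjoint paths $P_j$, $j\neq i$, from $x_j$ to $y_{\pi(j)}$, for some permutation $\pi$ of the indices $j\ne i$. The segment of $R_i$ itself satisfies this condition, so $H$ exists.

We add $H$ to $\HH_i$, and $P_j$ to $\HH_j$ for $j\neq i$. For the next stage we add all edges of $Z$ to $F$. The new $i$th ray is the tail starting at $y_i$, and the new $j$th ray is the tail starting at $y_{\pi(j)}$.

\smallskip
\emph{Step 2: most of the paths can be removed from $W$ at small cost.}
Let $\phi$ be a normalized minimizer for $\lambda(W)$. For $j\neq i$, let $w_j$ be the integral of $\phi^2$ over the edges having an endpoint on $P_j$. Each vertex lies on at most $\gamma$ of the paths, so $\sum_jw_j\leq2\gamma$. Hence the set
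\[
E^{(m)}=\{j\neq i:w_j>\eta/k\}
\]
has at most $b$ elements.

Let $J$ be any set of at most $k$ indices outside $E^{(m)}\cup\{i\}$. Let $\chi$ be edgewise affine, equal to $0$ at the vertices of the paths $P_j$, $j\in J$, and to $1$ at all other vertices. Then $\|\chi\phi\|_2^2\geq1-\eta$ and $\int|\chi'|^2\phi^2\leq\eta/\ell^2$. By \eqref{eq:cut} and \eqref{eq:well}, there is a well $W'\subset W$ with
\begin{equation}\label{eq:Wprime}
\lambda(W')\leq\Sigma+2\eps,\qquad W'\cap P_j=\emptyset\quad\text{for all }j\in J.
\end{equation}

\smallskip
\emph{Step 3: every well $W'\subset W$ with $\lambda(W')\leq\Sigma+2\eps$ meets $H$.}
Suppose that $W'$ misses $H$. Then all edges of $\widehat{W'}$ belong to $L$. Apply Lemma~\ref{lem:blocks} to $Z$ and $H$. It singles out certain \emph{tight} edges in $L$, and divides the vertices of $Z$ into \emph{blocks}, which are the vertices of a multigraph $Q$.

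Let $\psi$ be a minimizer for $\lambda(W')$. For a set $B$ of blocks, let $\mu(B)$ be the integral of $\psi^2$ over the edges of $L$ with an endpoint in a block of $B$. Choose a single block for which $\mu$ is largest, and let $B_r$ be the ball of radius $r$ around it in $Q$. Then $\mu(B_0)>0$ and
\[
\mu(B_r)\leq(2r+1)^p\mu(B_0).
\]
By the choice of $\rho$, some $r$ with $0\le r<\rho$ satisfies $\mu(B_{r+1})\leq(1+\eta)\mu(B_r)$.

Now let $\chi$ be edgewise affine, equal to $1$ at the vertices in the blocks of $B_{r+1}$, and to $0$ at all other vertices. Then $\chi=1$ on the edges counted in $\mu(B_r)$, and $\chi=0$ on the edges of $L$ not counted in $\mu(B_{r+1})$. By \eqref{eq:cut},
\[
\RQ(\chi\psi)\leq\lambda(W')+\frac{\mu(B_{r+1})-\mu(B_r)}{\ell^2\mu(B_r)}\leq\Sigma+3\eps .
\]
So $\{\chi\psi\neq0\}$ contains a good well $W''\subset W$. All vertices of $\widehat{W''}$ lie in blocks of $B_{r+2}$.

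Consider the $s+1$ escape paths of $\widehat{W''}$. Each lies in $Z$, has at least one edge, and ends at a vertex of $H$. By Lemma~\ref{lem:blocks}(1), its last edge is tight or belongs to $H$. The first edge of the path which is of one of these two kinds is incident with the block in which the path starts. But the number of such edges incident with blocks of $B_{r+2}$ is at most
\[
(2p+\gamma)|B_{r+2}|\leq(2p+\gamma)(2\rho+3)^p=s .
\]
Here we used that a block which meets $H$ is a single vertex. This contradicts the edge-disjointness of the escape paths.

\smallskip
\emph{Step 4: selection of the arms.}
After all stages, $\HH_1,\dots,\HH_M$ are edge-disjoint connected subgraphs. For each $i$, choose a set $E_i$ such that $E^{(m)}=E_i$ for infinitely many stages $m$ serving $i$. Lemma~\ref{lem:select} gives a set $I$ of $k$ indices with $I\cap E_i=\emptyset$ for all $i\in I$.

For $i\in I$ and each of these stages, take $W'$ as in \eqref{eq:Wprime} with $J=I\setminus\{i\}$, and add $\widehat{W'}$ to $\HH_i$. By Step 3, $\HH_i$ stays connected. The graphs $Z$ of different stages are edge-disjoint. Within the graph $Z$ of the present stage, $\HH_j$ with $j\in J$ uses only the edges of $P_j$, and none of these meets $W'$. So the subgraphs $\HH_i$, $i\in I$, stay edge-disjoint. Since $W'\subset C_m(\omega)$, they are $(\Sigma+3\eps)$-arms at $\omega$.
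\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
For $t>\Sigma$, Lemma~\ref{lem:persson} and \eqref{eq:well} give infinitely many disjoint wells with $\lambda<t$. Their closures show that $\LL_k\leq t$. Hence $\LL_k\le\Sigma$.

If $\LL_k<\Sigma$, Lemma~\ref{lem:below} gives a minimal partition whose clusters have connected interiors. Since $\lambda(\G_i)<\Sigma\leq\Sigma(\G_i)$, each $\lambda(\G_i)$ is an isolated eigenvalue. Positivity follows from Lemma~\ref{lem:lattice}(2).

Now let $\Sigma<\infty$. Lemma~\ref{lem:konig}(3) with $\HH=\G$ shows that $\alpha\geq1$. Under the hypothesis of (2), put $j=\min\{k,\alpha\}$. There are $k-j$ disjoint wells with $\lambda<\Sigma$. Choose $j$ active ends, and choose $n$ so large that $K_n$ contains the wells and the $j$ sets $C_n(\omega)$ are distinct. The closures of these $k$ disjoint open sets form a partition of energy at most $\Sigma$. Either this partition is minimal, or $\LL_k<\Sigma$ and (1) applies.

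The last assertion follows because $\LL_k$ is finite and nondecreasing in $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
For the lower bound, take a finite $j\leq k_*$, finitely many ends $\omega$, and finite numbers $k_\omega\leq d(\omega)$. There are $j$ disjoint wells with $\lambda<\Sigma$. Choose $n$ so that $K_n$ contains them and the sets $C_n(\omega)$ are distinct. Lemma~\ref{lem:glue} gives $k_\omega$ nonoverlapping $\Sigma$-arms at each $\omega$. By Lemma~\ref{lem:konig}(2), each such arm $\HH$ contains a cluster $\overline{\HH^{n+1}}\subset C_n(\omega)$ with $\lambda\leq\Sigma$. Hence $N\geq j+\sum k_\omega$.

For the upper bound, consider a partition of energy at most $\Sigma$. By Lemma~\ref{lem:konig}(3), at most $\sum d(\omega)$ of its clusters satisfy $\Sigma(\G_i)\leq\Sigma$. Each of the others has $\lambda(\G_i)\leq\Sigma<\Sigma(\G_i)$, and so carries an eigenfunction with eigenvalue at most $\Sigma$. On the span of these functions we have $a-\Sigma\leq0$. The spectral projection of $A$ for $(-\infty,\Sigma]$ is therefore injective on this span, whose dimension is thus at most $n_<+n_=$.

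It remains to prove the last assertion. If $\lambda(\G\setminus K_n)<\Sigma$ for all $n$, there are infinitely many disjoint wells with $\lambda<\Sigma$, and $n_<=N=\infty$. Otherwise fix $n$ with $\lambda(\G\setminus K_n)\geq\Sigma$. By \eqref{eq:count}, it suffices to show that $n_<$ and $n_=$ are finite.

The test functions which vanish at the vertices of $K_n$ have finite codimension. Each splits into a part on $\G\setminus K_n$, where $a-\Sigma\geq0$, and parts on finitely many edges, where the spectrum is discrete. Hence $n_<$ is finite. Next, let $u\in\ker(A-\Sigma)$ vanish on $K_{n+1}$. Then $u\in D(\G\setminus K_n)$, and $u$ has a zero in every component of $\G\setminus K_n$. So $u=0$ by Lemma~\ref{lem:lattice}. Thus $n_=$ is at most twice the number of edges of $K_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Lemma~\ref{lem:sturm} gives $k_*=n_<$. By Theorem~\ref{thm:exist}, we may assume that $n_<$ and $\alpha$ are finite. We only consider $n$ so large that the sets $C_n(\omega)$ of the active ends are distinct. Define the clusters
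\[
\T_n=\G\setminus\bigcup_{\omega\text{ active}}C_n(\omega).
\]
A $\Sigma$-arm can only occur at an active end, so $\Sigma(\T_n)>\Sigma$ by Lemma~\ref{lem:konig}(3). Let $N_n$ be the number of eigenvalues of $A_{\T_n}$ in $(-\infty,\Sigma]$. By Lemmas~\ref{lem:below} and~\ref{lem:sturm}, $N_n$ is the largest size of a partition in $\T_n$ of energy at most $\Sigma$.

Adding the closures of the removed sets $C_n(\omega)$ gives $N\geq N_n+\alpha$. Conversely, in a tree any two rays to the same end share a tail. So in any partition at most $\alpha$ clusters contain a ray to an active end. By Lemma~\ref{lem:konig}(1), all other clusters lie in $\T_n$ for large $n$. Hence
\[
N=\alpha+\sup_nN_n .
\]

Let $q=a-\Sigma$, and choose a space $E$ of test functions of dimension $n_<$ on which $q$ is negative definite. For large $n$ we have $E\subset D(\T_n)$, and then $A_{\T_n}$ has exactly $n_<$ eigenvalues below $\Sigma$. Write $D=E\oplus E'$, where $E'$ is the $q$-orthogonal complement of $E$. Since $E$ has maximal dimension, $q\geq0$ on $E'$.

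If $u\in\ker(A_{\T_n}-\Sigma)$, then $u\in E'$ and $q(u)=0$. By the Cauchy--Schwarz inequality, $q(u,\cdot)$ vanishes on $E'$, and hence on $D$. Therefore
\[
\ker(A_{\T_n}-\Sigma)=\ker(A-\Sigma)\cap D(\T_n).
\]
By Lemma~\ref{lem:lattice}(1), the dimension of this space increases to $n_0$. Thus $\sup_nN_n=n_<+n_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Assume (c). If $\Sigma=\infty$, then Theorem~\ref{thm:exist}(1) applies for every $k$. Otherwise there is an active end, and Lemma~\ref{lem:main} and Theorem~\ref{thm:count} give $N=\infty$. Thus (c) implies (a), and clearly (a) implies (b).

Now suppose that (c) fails for some $k$ and $U=\{e_1,e_2,\dots\}$. We construct a potential which admits no minimal $k$-partition, for the same $k$. Let $\ell>0$ be a lower bound for the edge lengths, and put $\theta=4\pi^2/\ell^2$. Let $z_n$ be the midpoint of $e_n$. Let $I_n\subset J_n\subset e_n$ be the open intervals centred at $z_n$ of lengths $\ell/2$ and $\ell$.

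Consider the form $\int_{J_n}|f'|^2+\kappa\int_{J_n\setminus I_n}f^2$ on $H^1(J_n)$. As $\kappa\to\infty$, its lowest eigenvalue tends to the first Dirichlet eigenvalue $\theta$ of $I_n$. Under the constraint $f(z_n)=0$, it tends to $4\theta$. Choose $\kappa_n$ so that the first of these eigenvalues exceeds $\theta-1/n$ and the second exceeds $2\theta$. Define
\[
V=\frac1n+\kappa_n\mathbf 1_{J_n\setminus I_n}\quad\text{on }J_n,
\qquad V=2\theta\quad\text{outside }\bigcup_nJ_n .
\]
Splitting the integrals shows that $\lambda(\G)\geq\theta$. Since $\lambda(I_n)=\theta+1/n$, we get $\LL_k=\theta$. The same splitting shows that $\lambda(\HH)>\theta$ whenever only finitely many $z_n$ are interior points of the cluster $\HH$.

In a minimal $k$-partition, each cluster would therefore have infinitely many $z_n$ in its interior. Replace each cluster by the union of the edges whose midpoints lie in its interior. The resulting subgraphs are edge-disjoint. They are connected, because each such edge has an endpoint in the cluster, and any two vertices of the cluster are joined by whole edges of the cluster. Each contains infinitely many edges of $U$, a contradiction.
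\end{proof}

To verify (c) we use the pebble-pushing idea of \cite{BEE}.

\begin{lemma}\label{lem:grid}
Suppose that, for every end $\omega$, the graph $\G$ contains a subdivision of the full hexagonal lattice whose rays tend to $\omega$. Then {\rm(c)} holds.
\end{lemma}

\begin{proof}
Let $U$ and $k$ be given. By K\H{o}nig's lemma, there is an end $\omega$ such that every $C_n(\omega)$ contains an edge of $U$. In the corresponding lattice take disjoint rays $S_j$, $j\in\Z/(k+1)\Z$, running in distinct directions and numbered in cyclic order. Outside any compact set there is then a path from $S_j$ to $S_{j+1}$ which meets the rays only at its endpoints.

An edge of $U$ in $C_n(\omega)$ either lies on one of the rays, or can be joined to one of them within $C_n(\omega)$ without using any edge of the rays. Some ray, say $S_0$, occurs in this way for infinitely many $n$.

Place $k$ tokens on $S_1,\dots,S_k$. Repeatedly move the token which cyclically precedes the vacant ray onto that ray, along a connecting path. Whenever a token arrives on $S_0$, attach a new edge of $U$ to its trace as just described. Each of these operations is carried out outside a set $K_n$ which contains everything used before, as well as the initial segments of the rays up to all points used. The token concerned first advances along its ray to the required place.

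The traces of the tokens, with their attachments, are connected and edge-disjoint. Every token visits $S_0$ infinitely often, so (c) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:transitive}]
The degrees are bounded, so we have to decide whether (c) holds. This depends only on the combinatorial graph.

Suppose that $\G$ has one end. An infinite, connected, locally finite, quasi-transitive graph contains a two-sided infinite geodesic. If the graph were quasi-isometric to a tree, a ball would separate the two tails of this geodesic, and there would be at least two ends. Georgakopoulos and Hamann \cite[Theorem~1.1]{GH} proved that every connected, locally finite, quasi-transitive graph which is not quasi-isometric to a tree contains a subdivision of the full hexagonal lattice. Hence Lemma~\ref{lem:grid} applies.

Suppose instead that there are at least two ends. Choose a finite connected subgraph $S_1$ whose complement has at least two unbounded components, and let $O_1$ be one of them. By quasi-transitivity, $O_1$ contains an image $S_2$ of $S_1$ under an automorphism, as far from $S_1$ as we please. Since $\G\setminus O_1$ is connected, some unbounded component $O_2$ of $\G\setminus S_2$ lies in $O_1$. Continuing, we obtain copies $S_j$ of $S_1$ and decreasing components $O_j$ which leave every compact set.

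Let $U$ consist of one edge from each $O_j$. A connected subgraph containing infinitely many edges of $U$ meets $S_j$ for all large $j$. The number of edges meeting $S_j$ does not depend on $j$, so (c) fails for large $k$.
\end{proof}

\section{Examples}\label{sec:examples}

The first example illustrates the terms in Theorem~\ref{thm:tree}. The other two concern the scope of Theorem~\ref{thm:all}.

\begin{example}
For a star of $m$ half-lines with $V=0$ we have $n_<=n_0=0$ and $\alpha=m$. Hence $N=m$, as found in \cite[Example~5.1]{HKS}.

Now attach two pendant edges of length $\pi/2$ to the endpoint of one half-line. Let $V=1$ on the half-line and $V=0$ on the two edges, so that $\Sigma=1$ and $\alpha=1$. A function which is constant on the two edges and decays slowly on the half-line shows that $\lambda(\G)<1$. A Dirichlet condition at the central vertex raises the bottom of the spectrum to $1$. Hence $n_<=1$. The eigenspace at $1$ is spanned by a function which is odd across the two edges and zero on the half-line, so $n_0=1$. Thus $N=3$, although $\LL_2=\Sigma$ already.
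\end{example}

\begin{example}
Condition (c) requires more than infinitely many disjoint rays to each end. Take the hexagonal half-plane with unit edges. Its vertices are the points $(x,y)\in\Z^2$ with $y\ge0$. It has all horizontal edges, and an edge from $(x,y)$ to $(x,y+1)$ whenever $x+y$ is even. Let $U$ consist of the edges on the positive $x$-axis.

Suppose that two edge-disjoint connected subgraphs both contained infinitely many edges of $U$. They would contain two arcs joining interlacing pairs of edge midpoints on the $x$-axis. By planarity these arcs meet, necessarily at a vertex of degree at least four, and there is no such vertex. The proof of Theorem~\ref{thm:all} therefore gives a potential $V\geq0$ with no minimal $2$-partition. On the full hexagonal lattice, by contrast, minimal partitions exist for all $k$ and $V$.
\end{example}

\begin{example}\label{ex:necklace}
Join vertices $v_n$ and $v_{n+1}$ by $n$ parallel edges of length one, for all $n\geq1$. Condition (c) holds: from $v_k$ onwards, each of $k$ subgraphs takes one edge of every bundle, and they collect edges of $U$ in turn.

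Construct $V$ as in the proof of Theorem~\ref{thm:all}, with $\ell=1$, but with $z_n=v_n$ and with $I_n$ and $J_n$ the open balls of radii $1/4$ and $1/2$ about $v_n$. The limiting eigenvalues are again $\theta$ and $4\theta$. So each cluster of a minimal partition has infinitely many $v_n$ in its interior. Such a cluster contains all but finitely many $v_n$, and hence any two of them overlap. Thus there is no minimal $2$-partition, and (c) does not imply (b) when the degrees are unbounded.
\end{example}

\appendix
\section{Edge-disjoint paths and minimum cuts}

We use the edge version of Menger's theorem; see \cite{Di}. The first lemma is the analogue for edges of the weak linking lemma of Bowler et al., for which see \cite[Section~3]{BEE}.

\begin{lemma}\label{lem:link}
Let $R_1,\dots,R_k$ and $S_1,\dots,S_k$ be two families of edge-disjoint rays to $\omega$. Let $F$ be a finite set of edges not used by the $R_i$. Then there are edge-disjoint rays $R_i'$ avoiding $F$, and a permutation $\pi$, such that $R_i'$ starts where $R_i$ does and shares a tail with $S_{\pi(i)}$.
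\end{lemma}

\begin{proof}
Passing to tails, we may assume that the $S_j$ avoid $F$. Since the sets $C_n(\omega)$ are connected, there are disjoint finite connected subgraphs $Y_1,\dots,Y_k$ avoiding $F$, each of which meets all $2k$ rays. Take initial segments of the $R_i$ which meet every $Y_l$. Then take initial segments of the $S_j$ which meet every $Y_l$, so long that the remaining tails contain no edge chosen so far.

Form the union of the $Y_l$ and all the segments. Join a new source to the starting point of each $R_i$, and a new sink to the last vertex of each segment of an $S_j$. Deleting fewer than $k$ edges leaves intact one segment of an $R_i$ with its source edge, one $Y_l$, and one segment of an $S_j$ with its sink edge. By Menger's theorem there are $k$ edge-disjoint paths from source to sink. Remove the new edges and append the tails of the $S_j$.
\end{proof}

\begin{lemma}\label{lem:select}
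Let $M=(2b+1)k$. For $1\leq i\leq M$, let $E_i\subset\{1,\dots,M\}\setminus\{i\}$ have at most $b$ elements. Then there is a set $I$ of $k$ indices with $I\cap E_i=\emptyset$ for all $i\in I$.
\end{lemma}

\begin{proof}
Join $i$ and $j$ if $j\in E_i$ or $i\in E_j$. Every subgraph of the resulting graph has average degree at most $2b$. The graph can therefore be properly coloured with $2b+1$ colours, and some colour class has at least $k$ elements.
\end{proof}

\begin{lemma}\label{lem:blocks}
Let $Z$ be a finite graph without loops, with distinguished vertices $x_1,\dots,x_p$ and $y_1,\dots,y_p$, where repetitions are allowed. Let $H$ be a connected subgraph which is maximal subject to the following condition: the set $L$ of edges not in $H$ carries $p$ edge-disjoint paths linking the $x_j$ to the $y_j$ in some order.

Then one can designate some edges of $L$ as \emph{tight} so that the statements below hold. Here the \emph{blocks} are the components of the graph formed by all vertices of $Z$ and the non-tight edges of $L$, and $Q$ is the multigraph of blocks and tight edges.
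\begin{enumerate}
\item Every edge of $L$ with an endpoint in $H$ is tight. In particular, every vertex of $H$ is a block by itself.
\item Every block is incident with at most $2p$ tight edges.
\item Every ball of radius $r$ in $Q$ contains at most $(2r+1)^p$ blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the graph with the vertices of $Z$ and the edges of $L$. Add a source $\sigma$ with one edge to each $x_j$, and a sink $\tau$ with one edge to each $y_j$. For a set $X$ of vertices containing $\sigma$ but not $\tau$, let $\cut(X)$ be the set of edges leaving $X$. We always have $|\cut(X)|\geq p$, and we call $X$ \emph{minimum} if equality holds. The inequality
\[
|\cut(X\cap Y)|+|\cut(X\cup Y)|\leq|\cut(X)|+|\cut(Y)|
\]
shows that unions and intersections of minimum sets are minimum.

Take a maximal chain $X_0\subsetneq\dots\subsetneq X_h$ of minimum sets. It runs from $\{\sigma\}$ to the complement of $\{\tau\}$. Call $X_l\setminus X_{l-1}$ the $l$th \emph{level}, and call an edge of $L$ tight if its endpoints lie in different levels. No minimum set $Y$ splits a level, since otherwise $(Y\cap X_l)\cup X_{l-1}$ could be inserted into the chain.

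Let $e\in L$ have an endpoint in $H$. By the maximality of $H$, deleting $e$ leaves fewer than $p$ edge-disjoint paths from $\sigma$ to $\tau$. By Menger's theorem, $e\in\cut(Y)$ for some minimum set $Y$, and so $e$ is tight. This proves (1).

A block lies within one level, say the $l$th. The tight edges incident with it then belong to $\cut(X_{l-1})\cup\cut(X_l)$. This proves (2).

For (3) we show by induction on $j$ that a tree in $Q$ of diameter at most $2r$, with at most $j$ edges in each $\cut(X_l)$, has at most $(2r+1)^j$ vertices. For $j=0$ the tree has no edges. For $j\geq1$, delete the edges of the path in the tree from a vertex of lowest level to one of highest level. This path has at most $2r$ edges, and it has an edge in every $\cut(X_l)$ in which the tree has one. We are left with at most $2r+1$ trees, each of which satisfies the hypothesis for $j-1$. This completes the induction. Finally, apply the case $j=p$ to a breadth-first spanning tree of the ball.
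\end{proof}

\end{document}
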